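\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\F{\mathbb{F}}
\def\P{\mathbb{P}}
\def\Fc{\mathcal{F}}
\def\Tc{\mathcal{T}}
\def\Lc{\mathcal{L}}
\def\Yc{\mathcal{Y}}
\def\Lh{\widehat{L}}
\def\tauh{\hat\tau}
\def\bt{\boldsymbol{\tau}}
\def\bth{\hat{\boldsymbol{\tau}}}
\def\one{\mathbf{1}}

\title{An elementary proof of the reduction theorem\\ for the exit contract problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

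\begin{document}

\maketitle

\begin{abstract}
He, Tan and Zou used the Bank--El Karoui representation theorem to reduce the design of a common exit contract for $n$ ordered agents to a control problem over non-decreasing processes, and then to a multiple stopping problem. We give a short proof of this reduction which needs no representation theorem. The upper bound follows by adding up $n$ incentive inequalities, and the lower bound from the sign of an integrand. An optimal contract is then obtained from the upper limit of a maximizing sequence, without dynamic programming. The measure in the agents' rewards is assumed to have full support. This condition is missing from the original statement, and we show that the statement is false for every measure which violates it.
\end{abstract}

\noindent\textbf{MSC2010 subject classification:} 60G40, 60G07, 91B40

\section{Introduction}

In many contracting situations, such as voluntary redundancy or retirement plans, a principal has to offer the same terms to all agents, and each agent only decides when to leave. He, Tan and Zou \cite{HTZ} model these terms by a payment process $Y$. Agent $i \in \{1,\dots,n\}$ leaves at the earliest stopping time $\tau$ which maximizes
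$$
\E\Big[\int_0^\tau f_i(t)\,\mu^A(dt) + Y_\tau\Big],
$$
and the principal selects $Y$ so as to maximize the agents' output net of the payments. When $f_1<\dots<f_n$, the main theorem of their paper \cite[Theorem 2.2]{HTZ} identifies the value and the solutions of this problem with those of a control problem over non-decreasing processes. A multiple stopping formula and the existence of an optimal contract are deduced from it in \cite[Proposition 2.8]{HTZ}. For earlier work on exit options with a single agent, see Cvitani\'c, Wan and Zhang \cite{CWZ}.

\vspace{0.5em}

The proof in \cite{HTZ} starts by writing an arbitrary contract in terms of the running supremum of an optional process. This is the representation theorem of Bank and El Karoui \cite{BEK}, whose proof requires a fine study of a continuum of Snell envelopes (see also Bank and Besslich \cite{BB}, and \cite{HTZ2} for a mean-field version). The existence result relies in addition on dynamic programming and on regularity results of Kobylanski, Quenez and Rouy-Mironescu \cite{KQR}. We are not aware of another complete proof. The closest precursor of ours is in \cite{HTZ} itself. Example 2.11 there explains the least payments needed for two agents in a deterministic model, and Remark 2.12 mentions, without giving it, a Snell envelope proof of the multiple stopping result.

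\vspace{0.5em}

Our observation is that an arbitrary contract need not be represented, since the principal pays it only at the $n$ exit times. Agent $j$ is free to leave when agent $j+1$ does, and agent $n$ is free to stay until the end. The sum of the resulting inequalities bounds the principal's reward by the multiple stopping criterion. In the other direction, the contract built from a non-decreasing process makes each agent's problem solvable path by path. These two facts close a cycle of inequalities between the four values under study. From optimal stopping theory we use only the existence of a smallest optimal time, which is already needed to define the principal's problem.

\vspace{0.5em}

The ingredients are classical. Adding up adjacent incentive constraints is the usual method of screening theory, see e.g.\ Mussa and Rosen \cite{MuR} and Maskin and Riley \cite{MaR}, as well as Board \cite{Board} and Kruse and Strack \cite{KS} for models in which agents choose stopping times. We order the exit times by the exchange argument of Topkis \cite{Topkis}. The contracts giving the lower bound are those of \cite[Lemma 2.5]{HTZ}, and our treatment of level passage times adapts that of Bank and F\"ollmer \cite[Theorem 2]{BF}. The existence proof is an instance of the principle that an order-continuous supermodular function on a complete lattice has a maximum, see Milgrom and Roberts \cite{MiR}. Pennanen and Perkki\"o \cite{PP} avoid Snell envelopes in a different way, by weak compactness.

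\vspace{0.5em}

Section \ref{subsec:model} recalls the model, and Section \ref{subsec:proof} contains the whole proof of \cite[Theorem 2.2 and Proposition 2.8]{HTZ}. Section \ref{subsec:discussion} shows that these results require $\mu^A$ to have full support. In the Appendix we state the classical existence theorem and, as a complement, give the correct value for a general $\mu^A$.

\section{The exit contract problem and its reduction}

We work on a complete probability space $(\Omega,\Fc,\P)$ with a filtration $\F=(\Fc_t)_{t\in[0,T]}$, $0<T<\infty$, under the usual conditions. The set of $[0,T]$-valued stopping times is $\Tc$, and relations between random variables hold almost surely. For passage times we set $\inf\emptyset:=T$.

\subsection{Formulation of the problem}\label{subsec:model}

The data are two deterministic finite atomless measures $\mu^A,\mu^P$ on $[0,T]$, progressively measurable processes $f_i,g_i$ for $i=1,\dots,n$, and an integrable $\Fc_T$-measurable variable $\xi$. As the measures have no atoms, the endpoints of integration intervals play no role.

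\subsubsection{The agents}

An optional process $Y$ is of class (D) if $(Y_\tau)_{\tau\in\Tc}$ is uniformly integrable. Following \cite{HTZ}, we call it upper-semicontinuous in expectation (USCE) if $\E[Y_\tau]\ge\limsup_k\E[Y_{\tau_k}]$ whenever $\tau_k\to\tau$ in $\Tc$ and either $\tau_k\ge\tau$ for all $k$, or $(\tau_k)$ is non-decreasing with $\tau_k<\tau$ on $\{\tau>0\}$. The set of admissible contracts is
$$
\Yc:=\big\{Y \text{ optional, of class (D) and USCE}~:~Y_T\ge\xi\big\}.
$$
Under $Y\in\Yc$, agent $i$ maximizes over $\tau\in\Tc$ the reward
$$
U_i(Y,\tau):=\E\Big[\int_0^\tau f_i\,d\mu^A+Y_\tau\Big].
$$
With the integrability assumed below, there is a smallest maximizer $\tauh_i(Y)$ by Theorem \ref{thm:classical}, and the agent leaves at that time. We write $\bth(Y):=(\tauh_1(Y),\dots,\tauh_n(Y))$.

\subsubsection{The principal}

The principal's problem is
$$
V^P:=\sup_{Y\in\Yc}J^P(Y),\qquad
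J^P(Y):=\sum_{i=1}^n\E\Big[\int_0^{\tauh_i(Y)}g_i\,d\mu^P-Y_{\tauh_i(Y)}\Big].
$$

\begin{assumption}\label{assum}
$\mathrm{(i)}$ One has $f_1<\dots<f_n$ on $[0,T]\times\Omega$, and, for each $i$,
$$
\E\Big[\int_0^T|f_i|\,d\mu^A+\int_0^T|g_i|\,d\mu^P\Big]<\infty .
$$
$\mathrm{(ii)}$ The measure $\mu^A$ has full support, i.e.\ $\mu^A((s,t])>0$ for $0\le s<t\le T$.
\end{assumption}

\begin{remark}
Item (i) is Assumption 2.1 of \cite{HTZ}. Item (ii) is not written there, but it is a hypothesis of the theorem of \cite{BEK} on which that paper relies (the extension in \cite{BB} replaces it by further conditions on $Y$). It cannot be weakened, see Example \ref{ex:support}.
\end{remark}

\subsection{Solving the problem by incentive inequalities}\label{subsec:proof}

Let us introduce the two reduced problems. Let $\ell\mapsto f(t,\ell)$ be the continuous function which equals $f_i(t)$ at $\ell=i$, is affine between consecutive integers, and has slope $1$ outside $[1,n]$. It is strictly increasing, and we put $f(t,\pm\infty):=\pm\infty$. Let $\Lc^+$ be the set of non-decreasing optional processes with values in $[0,n]$, and $\Lc^+_0$ the subset of integer-valued ones. The control criterion is
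$$
J(L):=\sum_{i=1}^n\E\Big[\int_0^T g_i(t)\one_{\{L_{t-}<i\}}\,\mu^P(dt)
-\int_0^T f(t,L_{t-})\one_{\{L_{t-}\ge i\}}\,\mu^A(dt)-\xi\Big].
$$
Next, let $\Tc^n_{\le}$ be the set of $\bt=(\tau_1,\dots,\tau_n)\in\Tc^n$ with $\tau_1\le\dots\le\tau_n$. With $\tau_{n+1}:=T$, the multiple stopping criterion is
$$
\Phi(\bt):=\sum_{i=1}^n\E\Big[\int_0^{\tau_i}g_i\,d\mu^P-\sum_{j=i}^n\int_{\tau_j}^{\tau_{j+1}}f_j\,d\mu^A-\xi\Big].
$$
For $\bt\in\Tc^n_\le$, the process $L^{\bt}_t:=\sum_{i=1}^n\one_{\{\tau_i<t\}}$ is adapted and left-continuous. It equals $0$ on $[0,\tau_1]$ and $j$ on $(\tau_j,\tau_{j+1}]$, so that
\begin{equation}\label{eq:count}
L^{\bt}\in\Lc_0^+\qquad\text{and}\qquad J(L^{\bt})=\Phi(\bt).
\end{equation}

The first lemma takes the place of the representation theorem.

\begin{lemma}\label{lem:upper}
Under Assumption \ref{assum}.$\mathrm{(i)}$, every $Y\in\Yc$ satisfies $\bth(Y)\in\Tc^n_\le$ and $J^P(Y)\le\Phi(\bth(Y))$.
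\end{lemma}

\begin{proof}
Write $\tau_i:=\tauh_i(Y)$ and $U_i:=U_i(Y,\cdot)$. For $i<n$, the terms in $Y$ cancel in
$$
\big[U_i(\tau_i\wedge\tau_{i+1})-U_i(\tau_i)\big]+\big[U_{i+1}(\tau_i\vee\tau_{i+1})-U_{i+1}(\tau_{i+1})\big]
=\E\Big[\int_{\tau_i\wedge\tau_{i+1}}^{\tau_i}(f_{i+1}-f_i)\,d\mu^A\Big]\ge0 .
$$
Both brackets on the left are non-positive by optimality, so both vanish. Thus $\tau_i\wedge\tau_{i+1}$ is optimal for agent $i$, and the minimality of $\tau_i$ gives $\tau_i\le\tau_{i+1}$.

Now the inequality $U_j(\tau_j)\ge U_j(\tau_{j+1})$ reads $\E[Y_{\tau_j}-Y_{\tau_{j+1}}]\ge\E\big[\int_{\tau_j}^{\tau_{j+1}}f_j\,d\mu^A\big]$. We add it over $j=i,\dots,n$ and use $Y_T\ge\xi$ to get
$$
\E[Y_{\tau_i}]\ge\E\Big[\xi+\sum_{j=i}^n\int_{\tau_j}^{\tau_{j+1}}f_j\,d\mu^A\Big].
$$
Inserting this in $J^P(Y)$ proves the claim.
\end{proof}

For the converse, consider a non-decreasing optional process $L$ with values in $[-\infty,\infty]$ such that
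\begin{equation}\label{eq:int}
\E\Big[\int_0^T|f(t,L_{t-})|\,\mu^A(dt)\Big]<\infty .
\end{equation}
Every $L\in\Lc^+$ qualifies, since then $f_1(t)-1\le f(t,L_{t-})\le f_n(t)$. We define $J(L)$ by the same formula as above, and introduce a c\`adl\`ag process and $n$ stopping times:
$$
Y^L_t:=\E\Big[\xi+\int_t^Tf(s,L_{s-})\,\mu^A(ds)\,\Big|\,\Fc_t\Big],
\qquad
\sigma_i(L):=\inf\{t\ge0:L_t\ge i\}.
$$

\begin{lemma}\label{lem:lower}
Under Assumption \ref{assum}, every such $L$ satisfies $Y^L\in\Yc$, $\tauh_i(Y^L)=\sigma_i(L)$ for all $i$, and $J^P(Y^L)=J(L)$.
\end{lemma}

\begin{proof}
The process $Y^L+\int_0^\cdot f(t,L_{t-})\,\mu^A(dt)$ is a martingale on $[0,T]$, and $Y^L_T=\xi$. By \eqref{eq:int}, optional sampling and dominated convergence, $Y^L$ is of class (D) and $\tau\mapsto\E[Y^L_\tau]$ is continuous under a.s.\ convergence. Hence $Y^L\in\Yc$, and
$$
U_i(Y^L,\tau)=\E[Y^L_0]+\E\Big[\int_0^\tau\big(f_i(t)-f(t,L_{t-})\big)\,\mu^A(dt)\Big].
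$$
Let $\sigma:=\sigma_i(L)$. We have $L_{t-}<i$ for $0<t<\sigma$ and $L_{t-}\ge i$ for $t>\sigma$. So the integrand is strictly positive before $\sigma$ and non-positive after $\sigma$, whence
\begin{equation}\label{eq:gap}
U_i(Y^L,\sigma)-U_i(Y^L,\tau)=\E\Big[\int_{\tau\wedge\sigma}^{\tau\vee\sigma}\big|f_i(t)-f(t,L_{t-})\big|\,\mu^A(dt)\Big]\ge0 .
\end{equation}
As $\mu^A$ has full support, the inequality is strict if $\P[\tau<\sigma]>0$. Therefore $\tauh_i(Y^L)=\sigma$. The $i$-th terms of $J^P(Y^L)$ and of $J(L)$ then both equal $\E\big[\int_0^\sigma g_i\,d\mu^P-\int_\sigma^Tf(t,L_{t-})\,\mu^A(dt)-\xi\big]$.
\end{proof}

One assertion of \cite[Theorem 2.2]{HTZ} has the Bank--El Karoui representation in its hypothesis. To state it, we say that a real-valued optional process $L$ \emph{represents} $Y$ if
\begin{equation}\label{eq:rep}
Y_\tau=\E\Big[\xi+\int_\tau^Tf\Big(t,\sup_{s\in[\tau,t)}L_s\Big)\mu^A(dt)\,\Big|\,\Fc_\tau\Big]\qquad\text{for all }\tau\in\Tc,
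\end{equation}
the integrand being $\P\otimes\mu^A$-integrable on $\{t>\tau\}$.

\begin{theorem}\label{thm:main}
Under Assumption \ref{assum},
\begin{equation}\label{eq:main}
V^P=\sup_{L\in\Lc^+}J(L)=\sup_{L\in\Lc^+_0}J(L)=\sup_{\bt\in\Tc^n_\le}\Phi(\bt),
\end{equation}
and the optimizers correspond as follows.

\vspace{0.5em}

\noindent$\mathrm{(i)}$ If $L^*$ maximizes $J$ over $\Lc^+$, then $Y^{L^*}$ is an optimal contract, and $\tauh_i(Y^{L^*})=\inf\{t\ge0:L^*_t\ge i\}$ for all $i$.

\vspace{0.5em}

\noindent$\mathrm{(ii)}$ Let $Y^*$ be an optimal contract, and define $\Lh$ in either of the following ways:
\begin{itemize}
\item[$\mathrm{(a)}$] $\Lh:=L^{\bth(Y^*)}$;
\item[$\mathrm{(b)}$] $\Lh_t:=\big(0\vee\sup_{s\in[0,t)}L_s\big)\wedge n$, where $L$ is any process representing $Y^*$.
\end{itemize}
Then $\Lh$ belongs to $\Lc^+$ and maximizes $J$ there, the contract $Y^{\Lh}$ is optimal, and $\bth(Y^{\Lh})=\bth(Y^*)$.
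\end{theorem}

\begin{remark}
Case (b) is the converse stated in \cite{HTZ}. Case (a) is an alternative which does not mention representations. At no point do we use that a representing process exists.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1.} We apply in turn Lemma \ref{lem:upper}, \eqref{eq:count}, the inclusion $\Lc_0^+\subset\Lc^+$ and Lemma \ref{lem:lower}:
$$
V^P\le\sup_{\Tc^n_\le}\Phi\le\sup_{\Lc^+_0}J\le\sup_{\Lc^+}J\le V^P .
$$
This is \eqref{eq:main}. Item (i) then follows from Lemma \ref{lem:lower}.

\vspace{0.5em}

\noindent\emph{Step 2.} By \eqref{eq:main} and Item (i), Item (ii) holds as soon as
\begin{equation}\label{eq:enough}
\Lh\in\Lc^+,\qquad J(\Lh)\ge J^P(Y^*),\qquad \sigma_i(\Lh)=\tauh_i(Y^*)\ \text{ for all } i .
\end{equation}
In case (a), this follows from Lemma \ref{lem:upper}, \eqref{eq:count} and $\sigma_i(L^{\bt})=\tau_i$.

\vspace{0.5em}

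\noindent\emph{Step 3.} In case (b), let $M_t:=\sup_{s\in[0,t)}L_s$, with $M_0=-\infty$. This process is non-decreasing, left-continuous, and adapted by the d\'ebut theorem. It satisfies \eqref{eq:int}, by the integrability in \eqref{eq:rep} for $\tau=0$. For $i=1,\dots,n$ we have $\{\Lh\ge i\}=\{M\ge i\}$, and $\Lh\le M$ on this set. Hence $\Lh\in\Lc^+$, and Lemma \ref{lem:lower} gives
$$
\sigma_i(\Lh)=\sigma_i(M)=\tauh_i(Y^M),\qquad J(\Lh)\ge J(M)=J^P(Y^M).
$$
Fix $i$ and put $\sigma:=\sigma_i(M)$. To obtain \eqref{eq:enough}, it remains to show that
\begin{equation}\label{eq:touch}
\E[Y^*_\sigma]=\E[Y^M_\sigma]\qquad\text{and}\qquad\tauh_i(Y^*)=\sigma .
\end{equation}

By \eqref{eq:rep}, $Y^*_\tau\le Y^M_\tau$ for all $\tau\in\Tc$. Equality holds at $\theta_k:=\inf\{t\ge0:L_t>i-1/k\}$, because $\sup_{[\theta_k,t)}L=M_t$ for $t>\theta_k$. Since $\{\theta_k<t\}=\{M_t>i-1/k\}$, we have $\theta_k\uparrow\sigma$. Thus
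$$
U_i(Y^*,\theta_k)=U_i(Y^M,\theta_k)\longrightarrow v:=U_i(Y^M,\sigma)=\max_{\tau\in\Tc}U_i(Y^M,\tau).
$$
By Theorem \ref{thm:classical}, some $\rho\in\Tc$ maximizes $\tau\mapsto U_i(Y^*,\tau)-\E[(\tau-\sigma)^+]$. Comparing $\rho$ with $\theta_k\le\sigma$ and letting $k\to\infty$, we find
$$
v\le U_i(Y^*,\rho)-\E[(\rho-\sigma)^+]\le U_i(Y^*,\rho)\le U_i(Y^M,\rho)\le v .
$$
So $\rho\le\sigma$ and $\rho$ is optimal under $Y^M$, which forces $\rho=\sigma$. Hence $U_i(Y^*,\sigma)=v$, which is the first half of \eqref{eq:touch}. Finally, $U_i(Y^*,\cdot)\le U_i(Y^M,\cdot)\le v$. Therefore $\sigma$ is optimal under $Y^*$, and any time optimal under $Y^*$ is optimal under $Y^M$, hence at least $\sigma$. This is the second half.
\end{proof}

We now show that the suprema in \eqref{eq:main} are attained.

\begin{proposition}\label{prop:exist}
Under Assumption \ref{assum}, $\Phi$ has a maximizer on $\Tc^n_\le$. For any maximizer $\bt^*$, the process $L^*:=L^{\bt^*}\in\Lc_0^+$ maximizes $J$ over $\Lc^+$, and $Y^{L^*}$ is an optimal contract.
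\end{proposition}

\begin{proof}
Writing $\int_{\tau_j}^{\tau_{j+1}}=\int_0^{\tau_{j+1}}-\int_0^{\tau_j}$, we see that $\Phi$ is a sum of terms, each of which depends on at most one coordinate of $\bt$. It is bounded, and continuous under a.s.\ convergence. The set $\Tc^n_\le$ is stable under coordinatewise maximum and minimum, so the loss $D:=\sup\Phi-\Phi\ge0$ satisfies
$$
D(\bt\vee\bt')\le D(\bt\vee\bt')+D(\bt\wedge\bt')=D(\bt)+D(\bt').
$$
Choose $\bt^k\in\Tc^n_\le$ with $D(\bt^k)\le2^{-k}$. Then $D(\bt^k\vee\dots\vee\bt^m)\le2^{1-k}$ for $m\ge k$. Since $\F$ is right-continuous, $\bt^*:=\limsup_k\bt^k$ belongs to $\Tc^n_\le$. Letting $m\to\infty$ and then $k\to\infty$ gives $D(\bt^*)=0$. The other assertions follow from \eqref{eq:count} and Theorem \ref{thm:main}.
\end{proof}

\subsection{Discussion of the support condition}\label{subsec:discussion}

Assumption \ref{assum}.(ii) entered only once, to make \eqref{eq:gap} strict. On an interval without $\mu^A$-mass, all agents have the same preferences, so a common contract may be unable to separate them. The next example shows that, for every atomless $\mu^A$ without full support, the first equality in \eqref{eq:main} fails for some data satisfying Assumption \ref{assum}.(i).

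\begin{example}\label{ex:support}
Suppose that $\mu^A$ vanishes on $I=[a,a+3\delta]\subset[0,T]$ with $\delta>0$. Take $\Omega$ to be a single point, $n=2$, $\xi=0$, $f_1\equiv-1$, $f_2\equiv0$ and $\mu^P(dt)=dt$. With $s_i:=a+i\delta$ and $K>\mu^A([0,T])/\delta$, let $g_i:=K$ on $[0,s_i]$ and $g_i:=-K$ on $(s_i,T]$. Then
$$
\Phi(\tau_1,\tau_2)=\Phi(s_1,s_2)-K\big(|\tau_1-s_1|+|\tau_2-s_2|\big)+\mu^A((\tau_1,\tau_2]).
$$
No contract $Y$ has exit times $\tau_1<\tau_2$ which both lie in $I$. Indeed, the choice of agent $1$ would give $Y_{\tau_1}\ge Y_{\tau_2}$, and the earlier time $\tau_1$ would be optimal for agent $2$ as well. The exit times therefore always satisfy $|\tau_1-s_1|+|\tau_2-s_2|\ge\delta$. By Lemma \ref{lem:upper} and \eqref{eq:count},
$$
V^P\le\Phi(s_1,s_2)-K\delta+\mu^A([0,T])<\Phi(s_1,s_2)\le\sup_{\Lc^+_0}J\le\sup_{\Lc^+}J .
$$
\end{example}

Proposition \ref{prop:general} shows that this failure to separate the agents is the only obstruction to \eqref{eq:main}.

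\section{Conclusion}

The reduction of the exit contract problem follows from two elementary facts: no agent gains by copying the next one, and an integral is maximized by stopping when its integrand changes sign for good. Optimal contracts exist because the reduced criterion is additive in the exit times. We have not revisited the discrete-time approximation or the Markovian contracts, which are also studied in \cite{HTZ}.

\appendix

\section{Appendix}

\subsection{Existence of a smallest optimal stopping time}

The following classical fact, for which we refer to El Karoui \cite[Chapter II]{EK}, underlies the definition of $V^P$, here as in \cite{HTZ}.

\begin{theorem}\label{thm:classical}
If $G$ is optional, of class (D) and USCE, then $\tau\mapsto\E[G_\tau]$ has a smallest maximizer in $\Tc$.
\end{theorem}

We apply it only to $G=Y+C$, where $Y\in\Yc$ and $C$ is continuous and adapted with $\E[\sup_t|C_t|]<\infty$. Such a $G$ is of class (D), and it is USCE by dominated convergence.

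\subsection{The value for a general measure}

This complement is not used in Section \ref{subsec:proof}. Call $\bt\in\Tc^n_\le$ \emph{separated} if, for each $j<n$, every event $B\in\Fc_{\tau_j}$ on which $\tau_j<\tau_{j+1}$ and $\mu^A((\tau_j,\tau_{j+1}])=0$ is null. When $\mu^A$ has full support, every $\bt\in\Tc^n_\le$ is separated.

\begin{proposition}\label{prop:general}
Under Assumption \ref{assum}.$\mathrm{(i)}$ alone, $V^P=\sup\{\Phi(\bt):\bt\in\Tc^n_\le\text{ is separated}\}$.
\end{proposition}

\begin{proof}
$\mathrm{(i)}$ Let $Y\in\Yc$ and $\bt=\bth(Y)$, and let $j$ and $B$ be as in the definition. Exchanging $\tau_j$ and $\tau_{j+1}$ on $B$ gives two stopping times, and leaves the sum of the rewards of agents $j$ and $j+1$ unchanged. Both new times are thus optimal, and the minimality of $\tau_{j+1}$ forces $\P[B]=0$. So $\bt$ is separated, and Lemma \ref{lem:upper} gives the inequality ``$\le$''.

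\vspace{0.5em}

\noindent$\mathrm{(ii)}$ Given a separated $\bt$, put $L:=L^{\bt}$ and $Y_t:=Y^L_t-\one_{\{t\notin\{\tau_1,\dots,\tau_{n+1}\}\}}$. The proof of Lemma \ref{lem:lower} is valid up to and including \eqref{eq:gap}. The indicator is optional, has lower-semicontinuous paths and vanishes at $T$, so $Y\in\Yc$ by Fatou's lemma. By \eqref{eq:gap}, $\tau_i$ is optimal for agent $i$ under $Y$, and every optimal $\rho$ satisfies $\rho\in\{\tau_1,\dots,\tau_{n+1}\}$ and $\mu^A((\rho\wedge\tau_i,\tau_i])=0$. For $j<i$, the event $\{\rho=\tau_j<\tau_{j+1}\}\in\Fc_{\tau_j}$ is then null, since $\bt$ is separated. These events cover $\{\rho<\tau_i\}$. Hence $\bth(Y)=\bt$, and $Y_{\tau_i}=Y^L_{\tau_i}$ gives $J^P(Y)=\Phi(\bt)$.
\end{proof}

\end{document}
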